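# A GAUSSIAN KINEMATIC FORMULA FOR FIELDS WITH ARBITRARY MEAN AND COVARIANCE

Claude

*Autonomous unpublished manuscript*

Taylor's Gaussian kinematic formula gives the expected Euler characteristic of $M\cap y^{-1}D$ when the components of $y:M\to\mathbb R^k$ are independent copies of one centered, unit-variance Gaussian field. We remove independence, identical distribution, centering and constant variance. For every nondegenerate Gaussian field with $C^2$ paths, and for sets of positive reach, we compute all the expected Lipschitz–Killing curvatures of the excursion set, in an arbitrary Riemannian metric. The answer is the integral, over a product of two conormal bundles, of an explicit form built from the mean of the field and one metric on $M\times\mathbb R^k$.

When this metric is a warped product, the integral is evaluated by Gaussian volumes of tubes formed with sums of ellipsoids. The known spherical and ellipsoidal formulae are the case of one ellipsoid. For independent, centered, unit-variance components, we show that this is the only case in which a finite sum of products can hold for all parameter sets.

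## 1. Introduction.

This paper concerns the mean geometry of the excursion sets
$$P\cap y^{-1}D=\{p\in P:y(p)\in D\},$$
where $y=(y_1,\dots,y_k)$ is a Gaussian field on an $n$-manifold $M$, $P\subset M$ is compact and $D\subset\mathbb R^k$ is closed. When $D=F^{-1}[u,\infty)$, the expected Euler characteristic of this set is the standard approximation to $\mathbb P[\sup_PF\circ y\ge u]$ [1, 21].

For an example to keep in mind, take independent, centered, unit-variance fields $y_a$ whose induced metrics $g_a(V,V)=\mathbb E[(Vy_a)^2]$ are unrelated. Each component then has its own smoothness and anisotropy, both varying over $M$.

When the components are i.i.d., Taylor [18, Theorem 4.1] proved that
$$\mathbb E[\chi(P\cap y^{-1}D)]=\sum_{j=0}^n(2\pi)^{-j/2}\mathcal L_j(P)\,\mathcal M_j^\gamma(D).\tag{1.1}$$
The $\mathcal L_j$ are the Lipschitz–Killing curvatures in the common induced metric. The functional $\mathcal M^\gamma_j(D)$ is the $j$th derivative at $r=0$ of $\gamma(D+rB)$, where $\gamma$ is standard Gaussian measure and $B$ is the unit ball. This is a Gaussian counterpart of the kinematic fundamental formula (KFF).

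Taylor and Adler [1, 20] extended (1.1) to all $\mathcal L_i$ and to stratified sets. Taylor and Vadlamani [22] treated infinite-dimensional targets, and Fu [9] treated sets of positive reach for the canonical field on a sphere. All of these retain the i.i.d. structure. The closest result to ours is that of Panigrahi, Taylor and Vadlamani [14]. They allow independent components whose metrics $g_a$ are constant multiples of one metric, and prove (1.1) for smooth convex $D$ with $B$ replaced by an ellipsoid.

More is known for real-valued fields. Classes with nonconstant mean or variance appear in [3, 4]. Curvatures in a metric other than the induced one are computed in [16] for stationary fields and in [15] on three-manifolds. For zero sets of general vector fields, the expected volume is studied in [12].

Our main result, Theorem 4.1, assumes only that $y$ has $C^2$ paths and that

**(N)** for each $p\in M$ and $\lambda\in\mathbb R^k\setminus\{0\}$, the vector $(y(p),d\langle\lambda,y\rangle_p)$ has nonsingular covariance.

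Fix any $C^2$ Riemannian metric $g$ on $M$. On $X=M\times\mathbb R^k$ define
$$f(p,\lambda)=\langle\lambda,y(p)\rangle,\qquad \mu=\mathbb E[f],\qquad G=g+\operatorname{Cov}(df).\tag{1.2}$$
Then $G$ is a Riemannian metric. In the example above it is $|d\lambda|^2+g+\sum_a\lambda_a^2g_a$. With curvatures computed in $g$, we prove that
$$\sum_{i=0}^n\frac{t^i}{(2\pi)^{i/2}}\,\mathbb E[\mathcal L_i(P\cap y^{-1}D)]=\int_{N(P)\times N(D)}U(G,\mu,tg).\tag{1.3}$$
Here $N(\cdot)$ is the conormal bundle, and $U$ is the explicit form (2.2), which for $t=0$ is a translate of the Mathai–Quillen form of $G$. Thus the field enters only through its mean and the one-point covariances of $(y,dy)$.

In Theorem 4.2 we evaluate (1.3) on products $P=P_1\times\dots\times P_L$ when each factor carries its own derivative covariance matrix $\Lambda_l$. For the Euler characteristic the result is
$$\mathbb E[\chi(P\cap y^{-1}D)]=\prod_{l=1}^L\Big(\sum_j\frac{\mathcal L_j(P_l)}{(2\pi)^{j/2}}\,\partial_{r_l}^j\Big)\,\gamma\Big(D+\sum_lr_l\Lambda_l^{1/2}B\Big)\Big|_{r=0}.\tag{1.4}$$
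The case $L=1$ contains (1.1) and the formula of [14]. Proposition 4.3 shows that no finite sum of products can replace the integral in (1.3) in general.

Several of our tools are borrowed. The field $\langle\lambda,y\rangle$, with $\lambda$ on a sphere, is a familiar device for $\chi^2$ and related fields [23]. The passage from Gaussian Hessians to curvature comes from [19], and its vector bundle version from Nicolaescu [13]. Describing an intersection by slicing a product of normal bundles is standard in integral geometry [8, 17].

Section 2 gives an integral representation of the expected curvatures. Section 3 contains the tube formula. Section 4 states and proves the kinematic formulae, and Section 5 works out examples.

## 2. Curvature densities of excursion sets.

Manifolds are smooth and have no boundary. We write $\varphi_Y$ for the density of a random vector $Y$. Gaussian conditional laws are always those given by linear regression. By Fernique's theorem, the $C^2$ norm of a Gaussian field on a compact set has all moments, which justifies differentiating under expectations.

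### 2.1. *Gaussian fields and the Mathai–Quillen form.*

Let $G$ be a $C^1$ metric on an $m$-manifold $X$, and let $(q^\alpha,\theta_\alpha)$ be coordinates on $T^*X$. Summing over repeated Greek indices, put
$$\omega_{\alpha\beta}=\tfrac12(\partial_\beta G_{\alpha\kappa}+\partial_\kappa G_{\alpha\beta}-\partial_\alpha G_{\beta\kappa})\,dq^\kappa,\qquad R_{\alpha\beta}=d\omega_{\alpha\beta}-G^{\kappa\delta}\omega_{\kappa\alpha}\wedge\omega_{\delta\beta}.\tag{2.1}$$
These are the connection and curvature forms. We say that $G$ has *continuous curvature* if the distributional derivatives $d\omega_{\alpha\beta}$ are continuous.

We use double forms $\alpha\otimes\beta$, where $\alpha$ is a form on $T^*X$ and $\beta$ is a form of the same degree on $X$. They are multiplied by taking wedge products in each slot, and this product is commutative. Define $[\Omega]$ by requiring that the part of $\Omega$ of degree $m$ be $[\Omega]\otimes\operatorname{Vol}_G$.

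Let $\mu\in C^2(X)$, set $\sigma=\theta-d\mu$, and let $b$ be a symmetric 2-tensor with $b_\beta=b_{\beta\kappa}dq^\kappa$. Write
$$\nabla\sigma=(d\sigma_\beta-G^{\kappa\delta}\sigma_\kappa\omega_{\delta\beta})\otimes dq^\beta,\qquad b=b_\beta\otimes dq^\beta,\qquad R^G=\tfrac12R_{\alpha\beta}\otimes dq^\alpha\wedge dq^\beta .$$
With this sign convention the unit sphere has $R^G=G^2/2$. Define the $m$-form
$$U(G,\mu,b)=(2\pi)^{-m/2}e^{-|\sigma|_G^2/2}\,\big[\exp(\nabla\sigma+b+R^G)\big]\tag{2.2}$$
on $T^*X$. The exponential in brackets is a finite sum. For $\mu=0$ and $b=0$, this is the Thom form of [11].

The following lemma is a variant of computations in [13, 19].

**LEMMA 2.1.** *Let $F$ be a real Gaussian field on $X$ with $C^2$ paths and mean $\mu$, such that $G=\operatorname{Cov}(dF)$ is positive definite. Then $G$ has continuous curvature. With $F_\alpha=\partial_\alpha F$, at each $(q,\theta)\in T^*X$,*
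$$U(G,\mu,b)=\varphi_{dF(q)}(\theta)\;\mathbb E\Big[\bigwedge_{\alpha=1}^m\big(d(\theta_\alpha-F_\alpha)+b_\alpha\big)\,\Big|\,dF(q)=\theta\Big].$$

PROOF. Let $\bar F=F-\mu$. Differentiating $G_{\alpha\beta}=\mathbb E[\bar F_\alpha\bar F_\beta]$ gives
$$\omega_{\alpha\beta}=\mathbb E[\bar F_\alpha\,d\bar F_\beta],\qquad d\omega_{\alpha\beta}=\mathbb E[d\bar F_\alpha\wedge d\bar F_\beta],\tag{2.3}$$
and the last expression is continuous. The 1-forms $Z_\beta=d\bar F_\beta-G^{\kappa\delta}\bar F_\kappa\omega_{\delta\beta}$ at $q$ are centered and independent of $dF(q)$. By (2.1) and (2.3), $\mathbb E[Z_\alpha\wedge Z_\beta]=R_{\alpha\beta}$. For $Z=Z_\beta\otimes dq^\beta$, Wick's formula therefore gives
$$\mathbb E[\exp(-Z)]=\exp(\tfrac12\mathbb E[Z^2])=\exp R^G.$$
Given $dF(q)=\theta$, the wedge product in the statement equals $\sqrt{\det G}\,[\exp(\nabla\sigma+b-Z)]$. Take expectations and multiply by $\varphi_{dF(q)}(\theta)=(2\pi)^{-m/2}(\det G)^{-1/2}e^{-|\sigma|_G^2/2}$. $\square$

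### 2.2. *Conormal bundles.*

The conormal bundle $N(A)$ of a closed set $A$ consists of the pairs $(z,\zeta)$ with $z\in A$ and $\zeta$ a covector that is nonpositive on the tangent cone of $A$ at $z$. Covectors of every length, including zero, are allowed.

Suppose that $A\subset\mathbb R^m$ has reach greater than $\rho>0$, so that the nearest point map $\pi$ is defined within distance $\rho$ of $A$. We use the following facts from [5, Theorem 4.8]. For $(z,\zeta)\in N(A)$ and $z'\in A$,
$$\langle\zeta,z'-z\rangle\le|\zeta|\,|z'-z|^2/(2\rho).\tag{2.4}$$
If $|\zeta|<\rho$, then $\pi(z+\zeta)=z$. The map $\pi$ has Lipschitz constant $(1-r/\rho)^{-1}$ within distance $r<\rho$ of $A$, and it is the gradient of the convex function $(|u|^2-d(u,A)^2)/2$.

Hence the maps $c_s(z,\zeta)=z+s\zeta$, for $s>0$, are locally bi-Lipschitz charts on $N(A)\cap\{s|\zeta|<\rho\}$. For $\tau=s'/s\le1$, the transition from $c_s$ to $c_{s'}$ is $\tau\,\mathrm{id}+(1-\tau)\pi$, whose derivative is positive definite wherever it exists. These charts orient $N(A)$, and dilations of $\zeta$ preserve the orientation.

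Call $(z,\zeta)$ *regular* if $\pi$ is differentiable at $z+s\zeta$. This does not depend on $s$, and holds almost everywhere for Hausdorff measure $\mathcal H^m$. With $\Pi$ the derivative of $\pi$ there, the oriented tangent space is parametrized by
$$w\mapsto\big(\Pi w,\ s^{-1}(I-\Pi)w\big),\qquad \Pi=\Pi^T,\quad 0\le\Pi\le(1-s|\zeta|/\rho)^{-1},\quad \Pi\zeta=0.\tag{2.5}$$
In particular, the radial vector $(0,\zeta)$ is tangent to $N(A)$, and $\langle\zeta,dz\rangle$ vanishes on $N(A)$. The chart with $s=\rho/4$ gives
$$\mathcal H^m\big(N(A)\cap\{|z|\le T,\ |\zeta|\le2\}\big)\le C(1+T)^m.\tag{2.6}$$
Also, $N(A\times A')=N(A)\times N(A')$ with the product orientation.

A compact set $A\subset M$ has *positive reach* if each of its points has a neighborhood in $A$ that some chart maps onto a compact set of positive reach. The oriented bundle $N(A)\subset T^*M$ is invariant under orientation-preserving changes of chart [8, 17]. Reversing the orientation of a chart changes the sign of both $N(A)$ and $[\,\cdot\,]$, so our integrals do not require $M$ to be orientable.

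The Lipschitz–Killing curvatures of $A\subset(M,g)$ are integrals of curvature forms over its normal bundle [10, 17]. We use this representation with a Gaussian weight:
$$\mathcal W_t(A):=\sum_{j=0}^n\frac{t^j}{(2\pi)^{j/2}}\mathcal L_j(A)=\int_{N(A)}\Upsilon_t,\qquad \Upsilon_t=U(g,0,tg).\tag{2.7}$$

To check that (2.7) gives the usual curvatures, write $(p,\eta)$ for points of $T^*M$ and $\omega_j$ for the volume of the unit $j$-ball. In $\mathbb R^n$, let $\kappa_j$ be the coefficient of $t^j$ in $\bigwedge_i(d\eta_i+t\,dp_i)$. Steiner's formula and homogeneity give
$$\int_{N(A)\cap\{|\eta|\le r\}}\kappa_j=\omega_{n-j}r^{n-j}\mathcal L_j(A).$$
Integrating against $re^{-r^2/2}dr$ yields (2.7). If $\iota$ embeds $M$ isometrically in a Euclidean space, integrate the Euclidean form over the normal spaces of $M$. The result is the conditional expectation in Lemma 2.1 for $F=\langle W,\iota\rangle$, with $W$ standard Gaussian, and so equals $\Upsilon_t$. Nash's theorem now covers smooth metrics, and $C^2$ metrics follow by approximation. In particular $\mathcal L_0=\chi$, by [5, Theorem 5.19].

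### 2.3. *Integral representation of the expected curvatures.*

In this subsection we work in one chart. Thus $P\subset\mathbb R^n$ is compact, $D\subset\mathbb R^k$ is closed, and both have reach greater than $\rho$. The metric $g$ and the field $y$ are defined near $P$, and $y$ has $C^2$ paths and satisfies (N).

Put $m=n+k$ and $N=N(P)\times N(D)$, with coordinates $z=(p,x)$ and $\zeta=(\eta,\xi)$. Writing $y'$ for the derivative matrix, set
$$\Theta=x-y(p),\qquad v=\eta+y'(p)^T\xi,\qquad S=N\cap\{\Theta=0\}.$$
Let $d\Theta=d\Theta_1\wedge\dots\wedge d\Theta_k$, and let $J\Theta$ be the $k$-dimensional Jacobian of $\Theta$ along $N$.

We first need a Rice formula on $N$. The coarea method is classical [2]; we give the argument because $N$ is only Lipschitz.

**LEMMA 2.2.** *The set $S$ is almost surely countably $n$-rectifiable. For measurable $\psi=\psi(z,\zeta,y)\ge0$,*
$$\mathbb E\int_S\psi\,d\mathcal H^n=\int_N\mathbb E[\psi\,J\Theta\mid y(p)=x]\,\varphi_{y(p)}(x)\,d\mathcal H^m.$$

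PROOF. By additivity we may restrict $p$ to a small neighborhood of a point $p_0$. Regress on $Y=y(p_0)$ to write $y=\tilde y+C(\cdot)Y$. Here $\tilde y$ is independent of $Y$, and the matrix function $C$ is $C^2$ and invertible near $p_0$.

Put $\Xi=C(p)^{-1}(x-\tilde y(p))$. Then $S=\{\Xi=Y\}$, and $J\Theta=|\det C(p)|\,J\Xi$ on $S$. For fixed $\tilde y$, the coarea theorem [6, 3.2.22] shows that almost every level set of $\Xi$ is rectifiable. It also shows that the left side of the claimed identity is
$$\int_N|\det C(p)|^{-1}\,\mathbb E\big[(\psi J\Theta)|_{Y=\Xi}\;\varphi_Y(\Xi)\big]\,d\mathcal H^m.$$
For fixed $p$, consider the two families of measures on paths
$$H\mapsto|\det C(p)|^{-1}\mathbb E[H(\tilde y+C(\cdot)\Xi)\varphi_Y(\Xi)],\qquad H\mapsto\mathbb E[H(y)\mid y(p)=x]\varphi_{y(p)}(x).$$
Both disintegrate the law of $(y,y(p))$ with respect to $dx$, and both are weakly continuous in $x$. They therefore agree for every $x$. $\square$

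Taking indicators for $\psi$, we see that almost surely $\mathcal H^n$ is locally finite on $S$, and $\mathcal H^n$-almost every point of $S$ is a regular point of $N$ with $J\Theta>0$. Orient $S$ so that an $n$-form $\alpha$ is positive on $S$ when $\alpha\wedge d\Theta$ is positive on $N$. For forms $\alpha$ depending on $y$, the lemma becomes
$$\mathbb E\int_S\alpha=\int_N\mathbb E[\alpha\wedge d\Theta\mid y(p)=x]\,\varphi_{y(p)}(x).\tag{2.8}$$
This always holds with $|\alpha|$ and $|\alpha\wedge d\Theta|$ in place of the forms. It holds as written when that version is finite.

**LEMMA 2.3.** *Almost surely, $A=P\cap y^{-1}D$ has positive reach, and*
$$\int_{N(A)}\beta=\int_S(p,v)^*\beta$$
*for every continuous $n$-form $\beta$ for which the right side converges absolutely.*

PROOF. We first show that almost surely $v\ne0$ on $S\cap\{\zeta\ne0\}$. This is clear where $\xi=0$. By homogeneity it remains to consider a compact subset $K$ of $N\cap\{|\zeta|=1,\ \xi\neq0\}$. Its dilates are disjoint subsets of $N$, so $\sigma$-finiteness gives $\mathcal H^m(K)=0$.

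We now use Bulinskaya's argument. By (N), the $\mathbb R^m$-valued $C^1$ field $(v,\Theta)$ has uniformly bounded density on $K$. Cover $K$ by small balls centered in $K$ whose radii satisfy $\sum r_i^m<\varepsilon$. If the field has Lipschitz constant at most $T$ near $K$ and vanishes somewhere on $K$, then its norm at some center is at most $Tr_i$. This has probability $O(T^m\varepsilon)$. Let $\varepsilon\to0$ and then $T\to\infty$.

The normals to the graph of $y$ are the vectors $(-y'^T\xi,\xi)$. We have therefore shown that $P\times D$ and the graph have no opposite nonzero normals. By [5, Theorem 4.10], their compact intersection has positive reach, and its normal cones are the sums of those of the two sets. Flatten the graph by $(p,x)\mapsto(p,x-y(p))$, which preserves positive reach [5, Theorem 4.19]. It follows that $A$ has positive reach and that $(p,v)$ maps $S$ onto $N(A)$.

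The fibers of this map are convex. By the area formula almost every fiber is countable, and hence is a single point. It remains to show that the Jacobian is nonnegative almost everywhere.

Fix a regular point with $J\Theta>0$, and use the charts $c_s$ on both $N$ and $N(A)$. Put $Q=y'(p)$ and $H=\sum_a\xi_ay_a''(p)$. The required sign is that of the determinant of
$$\mathsf T:w\mapsto\big(\dot p+s\dot\eta+sQ^T\dot\xi+sH\dot p,\ \ \dot x-Q\dot p\big),$$
where $\dot z=(\dot p,\dot x)=\Pi w$ and $s(\dot\eta,\dot\xi)=(I-\Pi)w$. Let $\delta=s|\zeta|/\rho$, and take $s$ so small that $\delta(1+\|Q\|^2)+s\|H\|<1$.

For $0\le\tau<1$, define $\mathsf T_\tau$ by replacing $(\Pi,Q,H)$ with $(\Pi_\tau,\tau Q,\tau H)$, where $\Pi_\tau=(1-\tau)I+\tau\Pi$. By (2.5), $\Pi_\tau$ is invertible and $\Pi_\tau^{-1}-I\ge-\delta$. If $\mathsf T_\tau w=0$, then $\dot x=\tau Q\dot p$, and pairing the first component with $\dot p$ gives
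$$0=|\dot p|^2+\langle\dot z,(\Pi_\tau^{-1}-I)\dot z\rangle+s\tau\langle H\dot p,\dot p\rangle\ge\big(1-\delta(1+\|Q\|^2)-s\|H\|\big)|\dot p|^2.$$
Hence $\dot z=0$ and $w=0$. Since $\mathsf T_0=I$, we have $\det\mathsf T_\tau>0$ for $\tau<1$, and so $\det\mathsf T\ge0$. $\square$

**LEMMA 2.4.** *For every $t\in\mathbb R$, $\ \mathbb E\int_S|(p,v)^*\Upsilon_t|<\infty$.*

PROOF. We bound the right side of (2.8), taken with absolute values. Below, $Q$ denotes a polynomial in the $C^2$ norm of $y$ on $P$ that may change from line to line.

The form $(p,v)^*\Upsilon_t$ is a finite sum of terms $e^{-|v|_g^2/2}\kappa$. Each $\kappa$ is a monomial in $v,dv,dp$ with a bounded coefficient depending on $p$, and is homogeneous of some degree $j\in\{0,\dots,n\}$ under dilations of $\zeta$. On $\{\zeta=0\}$ we have $|\kappa\wedge d\Theta|\le Q$.

The rest of $N$ is the disjoint union of the dilates by $2^i$, $i\in\mathbb Z$, of the shell $N_1=N\cap\{1\le|\zeta|<2\}$. The radial tangent vector is annihilated by $dp$ and each $d\Theta_a$, and $dv$ sends it to $v$. So on $N_1$ the form $\kappa\wedge d\Theta$ vanishes if $j=0$, and is bounded by $Q|v|$ otherwise. Pulling every shell back to $N_1$ gives, for $j\ge1$, a total integrand of at most
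$$Q|v|\sum_{i\in\mathbb Z}2^{ij}e^{-4^i|v|_g^2/2}\le Q|v|^{1-j}\le Q(1+|v|^{1-n}).$$

On $N_1$ we have $1\le|v|+(1+\|y'\|)|\xi|$, so
$$|v|^{-1}\le1+(1+\|y'\|)\,|\xi|/|v|.$$
For $\xi\ne0$, the conditional law of $v/|\xi|$ given $y(p)=x$ is Gaussian on $\mathbb R^n$. Its covariance is uniformly bounded below, by (N) and compactness. Hence $|\xi|/|v|$ has uniformly bounded conditional moments of each order less than $n$. The conditional moments of $Q$ grow polynomially in $x$.

By Hölder's inequality, the conditional mean of the integrand is at most $C(1+|x|)^C$. Since $\varphi_{y(p)}(x)\le Ce^{-|x|^2/C}$, the bound (2.6) completes the proof. $\square$

## 3. Steiner formulae for sums of ellipsoids.

We next express Gaussian volumes of tubes as integrals over the whole of $N(D)$. Let $\Lambda_1,\dots,\Lambda_L$ be positive definite $k\times k$ matrices, and put
$$E_l=\Lambda_l^{1/2}B,\qquad a_l(\xi)=\sqrt{1+\xi^T\Lambda_l\xi},\qquad u_l=\nabla a_l=\Lambda_l\xi/a_l.$$
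Regard $\gamma$ as a $k$-form on $\mathbb R^k$. For $r\in\mathbb R^L$ define
$$\Phi_r(x,\xi)=x+\sum_lr_lu_l(\xi),\qquad \mathcal V_t(D;r)=\int_{N(D)}e^{\,t\sum_lr_l/a_l}\;\Phi_r^*\gamma.\tag{3.1}$$

**LEMMA 3.1.** *Let $D\subset\mathbb R^k$ be closed with positive reach. The integral (3.1) converges absolutely and may be differentiated any number of times in $r$ under the integral sign. For all sufficiently small $r_1,\dots,r_L\ge0$,*
$$\mathcal V_0(D;r)=\gamma(D+r_1E_1+\dots+r_LE_L).$$

PROOF. For $i\ge0$, pull the shell $\{2^i\le|\xi|<2^{i+1}\}$ back to $\{1\le|\xi|<2\}$. There the functions
$$u_l(2^i\xi)=\Lambda_l\xi\big/\sqrt{4^{-i}+\xi^T\Lambda_l\xi}$$
are bounded in $C^1$, and their radial derivatives are $O(4^{-i})$. The integrand and each of its $r$-derivatives are therefore $O(4^{-i}e^{-|x|^2/4})$, locally uniformly in $r$. On $\{|\xi|<1\}$ they are $O(e^{-|x|^2/4})$. The first assertion follows from (2.6).

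Let $D$ have reach greater than $\rho$, and choose $c>0$ with $a_l(\xi)\ge c\|\Lambda_l\|(1+|\xi|)$ for all $l$ and $\xi$. Suppose that $r_l\ge0$ and $0<|r|:=\sum r_l<c\rho$. Put $K=\sum r_lE_l$ and $\psi=\sum r_la_l$. We show that $\Phi_r=x+\nabla\psi(\xi)$ is a bijection from $N(D)$ onto $D+\operatorname{int}K$ with nonnegative Jacobian. Its image lies in this set because $u_l\in\operatorname{int}E_l$.

*Surjectivity.* Since $a_l''=(\Lambda_l-u_lu_l^T)/a_l$,
$$0<\psi''(\xi)\le\frac{|r|}{c(1+|\xi|)}.\tag{3.2}$$
The function $\psi$ exceeds the support function of $K$, and the difference tends to zero at infinity. Its Legendre transform $\psi^*$ is therefore infinite off $K$ and zero on $\partial K$. On $\operatorname{int}K$ it is negative and smooth, with $\nabla\psi^*=(\nabla\psi)^{-1}$. Given $z\in D+\operatorname{int}K$, minimize the lower semicontinuous function $\psi^*(z-x)$ over $x\in D$. The minimum is negative, so $z-x\in\operatorname{int}K$ at a minimizer. The first-order condition says that $\xi=\nabla\psi^*(z-x)$ is normal to $D$ at $x$. Thus $z=\Phi_r(x,\xi)$.

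*Injectivity.* For nonzero vectors $Y,Y'$ we have
$$\Big\langle Y-Y',\frac Y{|Y|}-\frac{Y'}{|Y'|}\Big\rangle=\frac{|Y|+|Y'|}2\,\Big|\frac Y{|Y|}-\frac{Y'}{|Y'|}\Big|^2.$$
Apply this to $Y=(\Lambda_l^{1/2}\xi,1)$ and $Y'=(\Lambda_l^{1/2}\xi',1)$. With $\Delta_l=u_l(\xi)-u_l(\xi')$, it gives
$$\langle\xi-\xi',\Delta_l\rangle\ge\tfrac c2(2+|\xi|+|\xi'|)\,|\Delta_l|^2.$$
If $\Phi_r(x,\xi)=\Phi_r(x',\xi')$, then $\Delta:=x'-x=\sum r_l\Delta_l$. The Cauchy–Schwarz inequality and (2.4) yield
$$\frac{c\,(2+|\xi|+|\xi'|)}{2|r|}|\Delta|^2\le\langle\xi-\xi',\Delta\rangle\le\frac{|\xi|+|\xi'|}{2\rho}|\Delta|^2.$$
So $\Delta=0$, and strict convexity of $\psi$ gives $\xi=\xi'$.

*Orientation.* By (2.5), the Jacobian is $\det(\Pi+s^{-1}\psi''(I-\Pi))$. For invertible $\Pi$, it is positive by (3.2), since $s^{-1}(\Pi^{-1}-I)\ge-|\xi|/\rho$. By continuity it is nonnegative in general.

The area formula now gives $\mathcal V_0(D;r)=\gamma(D+\operatorname{int}K)$. Apply this with each $r_l$ replaced by $r_l+\varepsilon$, and let $\varepsilon\downarrow0$. The sets decrease to $D+K$, which proves the lemma, including the case $r=0$. $\square$

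For a multi-index $j=(j_1,\dots,j_L)$, we may now define the *mixed Gaussian Minkowski functional*
$$\mathcal M_j^\gamma(D;E_1,\dots,E_L)=\partial_r^j\,\gamma\Big(D+\sum_lr_lE_l\Big)\Big|_{r=0+}.$$
For convex bodies, derivatives of this kind of orders one and two are the mixed measures studied in [7].

**COROLLARY 3.2.** *Let $L=1$ and $\Lambda_1=I$. Then*
$$\partial_r^{\,\ell}\,\mathcal V_t(D;0)=\sum_{i+j=\ell}t^i\binom{\ell}{j}\frac{\omega_\ell}{\omega_i\omega_j}\,\mathcal M_j^\gamma(D).$$

PROOF. For small $r>0$, the point $\Phi_r(x,\xi)$ lies at distance $s=r|\xi|/a_1$ from $D$, so $r/a_1=\sqrt{r^2-s^2}$. Hence
$$\mathcal V_t(D;r)=e^{tr}\gamma(D)+\int_0^re^{t\sqrt{r^2-s^2}}\,\frac d{ds}\gamma(D+sB)\,ds.$$
Expand to order $r^\ell$, using $\int_0^r(r^2-s^2)^{i/2}\,d(s^j)=r^{i+j}\omega_{i+j}/(\omega_i\omega_j)$ for $j\ge1$. $\square$

## 4. Curvature densities and mixed tubes: the general Gaussian KFF.

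We now identify the integrand in (2.8). Regard $N(P)\times N(D)$, with its product orientation, as a subset of $T^*X=T^*(M\times\mathbb R^k)$ by setting
$$q=(p,\lambda)=(p,-\xi),\qquad\theta=(\eta,x).\tag{4.1}$$
Thus normals to $D$ become base points, and points of $D$ become covectors.

**THEOREM 4.1 (General Gaussian KFF).** *Let $M$ be an $n$-manifold with a $C^2$ Riemannian metric $g$. Let $y:M\to\mathbb R^k$ be a Gaussian field with $C^2$ paths that satisfies* (N). *Let $P\subset M$ be compact and $D\subset\mathbb R^k$ closed, both of positive reach.*

*Then $P\cap y^{-1}D$ almost surely has positive reach, and its Lipschitz–Killing curvatures with respect to $g$ are integrable. The metric $G$ of (1.2) has continuous curvature, and for every $t\in\mathbb R$,*
$$\sum_{i=0}^n\frac{t^i}{(2\pi)^{i/2}}\mathbb E[\mathcal L_i(P\cap y^{-1}D)]=\frac1{(2\pi)^{(n+k)/2}}\int_{N(P)\times N(D)}e^{-|\sigma|_G^2/2}\big[\exp(\nabla\sigma+tg+R^G)\big],\tag{4.2}$$
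*where $\sigma=\theta-d\mu$. The integral converges absolutely. At $t=0$ it equals $\mathbb E[\chi(P\cap y^{-1}D)]$, for every choice of $g$.*

REMARK. If $(y(p),dy_p)$ and $(\tilde y(p),d\tilde y_p)$ have the same law for each single point $p$, the two fields have the same expected curvatures. This is so although the curvatures themselves involve second derivatives, whose laws may differ.

REMARK. Compact manifolds with boundary are included. Extend $y$ across the boundary by a linear extension operator, extend $g$, and note that (N) is an open condition. Every closed convex set is an admissible $D$, as is every domain allowed in [18, Theorem 4.1]. The modulus of continuity assumption of that theorem and its conditions (i) and (ii) are not needed. We do not treat stratified sets without positive reach, or $k=\infty$.

PROOF. The forms $\omega_{\alpha\beta}$ are linear in the metric. Since $g$ is $C^2$, and (2.3) holds for $\operatorname{Cov}(df)$ without any nondegeneracy, $G$ has continuous curvature.

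Cover $P$ by finitely many open sets on each of which it agrees with a compact set of positive reach in a chart. Take a subordinate partition of unity $(\phi_\nu)$. In each chart apply Lemmas 2.3 and 2.4 and (2.8) to $\beta=\phi_\nu\Upsilon_t$. This proves positive reach, integrability and absolute convergence. By (2.7), it also reduces (4.2) to the pointwise identity
$$\varphi_{y(p)}(x)\,\mathbb E[(p,v)^*\Upsilon_t\wedge d\Theta\mid y(p)=x]=U(G,\mu,tg).\tag{4.3}$$

At a point over $p_0$, both sides of (4.3) depend on $g$ only through its derivatives of order at most two at $p_0$. We may therefore assume that $g$ is smooth near $p_0$, and choose a local isometric embedding $\iota$ in a Euclidean space. Put $h=\langle W,\iota\rangle$, with $W$ standard Gaussian and independent of $y$.

The field $F(p,\lambda)=h(p)+f(p,\lambda)$ has mean $\mu$ and satisfies $\operatorname{Cov}(dF)=G$. Under (4.1),
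$$\theta-dF=(v-dh,\ \Theta).$$
Lemma 2.1 applied to $F$ gives
$$U(G,\mu,tg)=\varphi_{dF(q)}(\theta)\,\mathbb E\Big[\bigwedge_{i=1}^n\Big(d(v_i-\partial_ih)+t\sum_jg_{ij}dp^j\Big)\wedge d\Theta\,\Big|\,dh=v,\ y(p)=x\Big].$$
Integrate first over $h$, with $y$ fixed. By Lemma 2.1 applied to $h$, the conditional mean of the first $n$ factors, multiplied by $\varphi_{dh(p)}(v)$, is $(p,v)^*\Upsilon_t$. Integrating over $y$ then gives the left side of (4.3). This iterated disintegration is valid for almost every $\theta$, and hence for every $\theta$ by continuity. $\square$

We next evaluate (4.2) in terms of tubes.

**THEOREM 4.2 (Mixed Gaussian KFF).** *In Theorem 4.1, let $(M,g)$ be the Riemannian product of $(M_l,g_l)$, $1\le l\le L$. Let $P=P_1\times\dots\times P_L$, with each $P_l$ compact of positive reach. Suppose that for every $p$ and $V\in T_pM$,*
$$y(p)\sim N(0,I),\qquad\operatorname{Cov}(y(p),Vy)=0,\qquad\operatorname{Cov}(Vy)=\sum_lg_l(V,V)\Lambda_l,\tag{4.4}$$
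*where the $\Lambda_l$ are positive definite. Then*
$$\mathbb E[\mathcal W_t(P\cap y^{-1}D)]=\sum_j(2\pi)^{-|j|/2}\prod_l\mathcal L_{j_l}(P_l)\ \partial_r^j\mathcal V_t(D;0),\tag{4.5}$$
*the sum being over $0\le j_l\le\dim M_l$. In particular,*
$$\mathbb E[\chi(P\cap y^{-1}D)]=\sum_j(2\pi)^{-|j|/2}\prod_l\mathcal L_{j_l}(P_l)\ \mathcal M_j^\gamma(D;E_1,\dots,E_L).\tag{4.6}$$

REMARK. For $L=1$ and diagonal $\Lambda_1$, (4.6) is the formula of [14], without smoothness or convexity of $D$. For $L=1$ and $\Lambda_1=I$, Corollary 3.2 turns (4.5) into
$$\mathbb E[\mathcal L_i(P\cap y^{-1}D)]=\sum_{j=0}^{n-i}\binom{i+j}{j}\frac{\omega_{i+j}}{\omega_i\omega_j}(2\pi)^{-j/2}\mathcal L_{i+j}(P)\mathcal M_j^\gamma(D).$$
This is the formula of [20], and $i=0$ is (1.1). If $P$ is the closure of its interior, continuity of the integrand in (4.2) shows that (4.4) is needed only on $P$.

PROOF. Here $\mu=0$, and $G=|d\lambda|^2+\sum_la_l(\lambda)^2g_l$ is a multiply warped product. Substitute $\eta_l=a_l\tilde\eta_l$. This acts by a dilation on each $N(P_l)$, so it preserves $N(P)\times N(D)$ and its orientation. It gives $|\theta|_G^2=\sum_l|\tilde\eta_l|_{g_l}^2+|x|^2$.

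Introduce the double forms
$$I_l=a_lg_l,\qquad\mathsf X=\sum_{b=1}^kdx_b\otimes d\lambda_b,\qquad\mathsf U_l=\sum_{b=1}^kdu_{l,b}(\xi)\otimes d\lambda_b.$$
Since $\lambda=-\xi$, the gradient of $a_l$ at $\lambda$ is $-u_l(\xi)$, and its Hessian is $-\mathsf U_l$. The usual formulae for the connection and curvature of a warped product read
$$\nabla\theta=\mathsf X+\sum_l\big(a_l\nabla^{g_l}\tilde\eta_l-\langle x,u_l\rangle I_l-\langle\tilde\eta_l,dp_l\rangle\otimes da_l\big),$$
$$R^G=\sum_la_l^2R^{g_l}-\frac12\sum_{l,l'}\langle u_l,u_{l'}\rangle I_lI_{l'}+\sum_lI_l\mathsf U_l.$$
The form $\langle\tilde\eta_l,dp_l\rangle$ vanishes on $N(P_l)$. Completing the square, the full exponent $-\frac12|\theta|_G^2+\nabla\theta+tg+R^G$ becomes
$$\sum_l\Big(-\tfrac12|\tilde\eta_l|^2+a_l\nabla^{g_l}\tilde\eta_l+a_l^2R^{g_l}\Big)+\Big\{t\sum_l\frac{I_l}{a_l}-\frac12\Big|x+\sum_lI_lu_l\Big|^2+\mathsf X+\sum_lI_l\mathsf U_l\Big\}.$$

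Only the expression in braces contains $d\lambda$ in the second slot. Replace each $I_l$ there by a real variable $r_l$. The coefficient of $d\lambda_1\wedge\dots\wedge d\lambda_k$ in the second slot of its exponential, multiplied by $(2\pi)^{-k/2}$, is then
$$\Omega(r)=e^{\,t\sum_lr_l/a_l}\,\Phi_r^*\gamma,$$
the integrand of (3.1). The $I_l$ are commuting nilpotents, so restoring them amounts to taking the finite Taylor expansion of $\Omega$ at zero.

In the remaining factors, each covector on $M_l$ in the second slot carries exactly one factor $a_l$. These factors cancel against those in $\operatorname{Vol}_G$. With $n_l=\dim M_l$, the form to be integrated is therefore
$$\sum_j\ \bigwedge_{l=1}^L\left(\frac{e^{-|\tilde\eta_l|^2/2}}{(2\pi)^{n_l/2}}\Big[\exp(\nabla^{g_l}\tilde\eta_l+R^{g_l})\,\frac{g_l^{j_l}}{j_l!}\Big]\right)\wedge\partial_r^j\Omega(0),$$
where the $l$th bracket is taken with respect to $g_l$. By (2.7), the $l$th factor integrates over $N(P_l)$ to $(2\pi)^{-j_l/2}\mathcal L_{j_l}(P_l)$. Lemma 3.1 now gives (4.5) and (4.6). $\square$

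For $L>1$, Theorem 4.2 concerns product sets only. Some such restriction is necessary.

**PROPOSITION 4.3.** *Let $M$ be connected, and let $y$ be as in Theorem 4.1, with $y(p)\sim N(0,I)$ independent of $dy_p$ for each $p$. Suppose that there are finitely many functionals $\alpha_i,\beta_i$ with*
$$\mathbb E[\chi(P\cap y^{-1}D)]=\sum_i\alpha_i(P)\beta_i(D)$$
*for all smooth arcs $P$ and half-spaces $D$. Then $\operatorname{Cov}(Vy)=g'(V,V)\Lambda$ for one metric $g'$ and one constant matrix $\Lambda$.*

PROOF. Write $Q_V(\nu)=\nu^T\operatorname{Cov}(Vy)\nu$, which is positive definite for $V\ne0$. For an arc $c$, a unit vector $\nu$ and $D=\{\langle\nu,x\rangle\ge0\}$, Rice's formula gives
$$\mathbb E[\chi(P\cap y^{-1}D)]=\frac12+\frac1{2\pi}\int\sqrt{Q_{\dot c(\tau)}(\nu)}\,d\tau.$$
These integrals, as functions of $\nu$, lie in a fixed finite-dimensional space. Shrinking the arc shows that every $\sqrt{Q_V}$ lies in that space.

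Square roots of two or more pairwise nonproportional positive definite forms $Q_i$ are linearly independent. Indeed, choose $a,b$ so that the ratios $Q_i(a)/Q_i(b)$ are distinct. The real quadratics $Q_i(a+\tau b)$ have simple nonreal roots, and no two share a root. Analytic continuation around a root of one of them changes the sign of its square root alone, so its coefficient in any linear relation is zero.

Hence $\operatorname{Cov}(Vy)/\operatorname{tr}\operatorname{Cov}(Vy)$ takes finitely many values. It is continuous on the connected bundle of tangent lines, and so is constant. $\square$

For independent, centered, unit-variance components, a finite product formula for all $P$ and $D$ thus forces the metrics $g_a$ to be constant multiples of one another. This is exactly the case treated in [14].

## 5. Examples.

Throughout this section $y$ satisfies the assumptions of Theorem 4.1. We write $\varphi$ and $\Psi$ for the standard normal density and upper tail.

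### 5.1. *Real-valued fields in an arbitrary metric.*

Let $P=M$ be compact, and let $y$ be real and centered, with unit variance and induced metric $g_y$. For $D=[u,\infty)$ we have
$$G=d\lambda^2+g+\lambda^2g_y,\qquad\theta=x\,d\lambda,\qquad\nabla\theta=dx\otimes d\lambda+x\lambda g_y.$$
The bundle $N(D)$ consists of two half-lines. The half-line $\{x\ge u,\ \lambda=0\}$ contributes $\Psi(u)\mathcal W_t(M)$, because $\{\lambda=0\}$ is a totally geodesic copy of $(M,g)$. The half-line $\{x=u,\ \lambda>0\}$ is oriented by decreasing $\lambda$. Therefore
$$\mathbb E[\mathcal W_t(\{y\ge u\})]=\Psi(u)\mathcal W_t(M)-\frac{\varphi(u)}{(2\pi)^{n/2}}\int_{M\times(0,\infty)}\big[\exp(R^G+tg+u\lambda g_y)\big].$$
This gives, in every dimension, the expectations computed for three-manifolds in [15].

### 5.2. *Zero sets.*

Let $P=M$ be compact, let $D=\{0\}$, and let $y$ be centered with arbitrary covariance. Under (4.1), $N(P)\times N(D)$ is the zero section of $T^*X$, with orientation multiplied by $(-1)^k$. Hence
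$$\mathbb E[\chi(y^{-1}\{0\})]=\frac{(-1)^k}{(2\pi)^{(n+k)/2}}\int_{M\times\mathbb R^k}[\exp R^G].$$
Up to sign, the expected Euler characteristic is the total Gauss–Bonnet curvature of $(M\times\mathbb R^k,G)$. When $k=n$, this is the expected number of zeros, counted without signs.

For instance, take a unit-variance field on a circle of induced length $\ell$, with $g=g_y$. Then $G=d\lambda^2+a^2g$, where $a=\sqrt{1+\lambda^2}$. The formula gives $(\ell/2\pi)\int_{\mathbb R}a''\,d\lambda=\ell/\pi$, which is Rice's value.

### 5.3. *Conjunctions of fields with different anisotropies.*

Let $y_1,y_2$ be independent, stationary, centered, unit-variance fields on $\mathbb R^n$, with arbitrary positive definite gradient covariances $\Sigma_1,\Sigma_2$. Choose linear coordinates in which both are diagonal. Then (4.4) holds with $L=n$ and $\Lambda_l=\operatorname{diag}(\Sigma_{1,ll},\Sigma_{2,ll})$. For $P=\prod_l[0,T_l]$ and any closed $D\subset\mathbb R^2$ of positive reach,
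$$\mathbb E[\chi(P\cap y^{-1}D)]=\prod_{l=1}^n\Big(1+\frac{T_l}{\sqrt{2\pi}}\,\partial_{r_l}\Big)\gamma\Big(D+\sum_lr_lE_l\Big)\Big|_{r=0+}.$$

Now take $n=2$, and let $D$ be a convex wedge with vertex $w$. This describes the event that two linear combinations of $y_1,y_2$ both exceed given levels. Let the outer normals be $\nu(\vartheta)=(\cos\vartheta,\sin\vartheta)$ for $\vartheta_0\le\vartheta\le\vartheta_1$, and put $\nu_i=\nu(\vartheta_i)$. The edges have directions $e_0=-\nu'(\vartheta_0)$ and $e_1=\nu'(\vartheta_1)$. Set $h_l=(\nu^T\Lambda_l\nu)^{1/2}$ and $h=r_1h_1+r_2h_2$.

The boundary of $D+r_1E_1+r_2E_2$ consists of the arc $w+h\nu+h'\nu'$ and two rays. As $r_1$ increases, it moves with normal speed $h_1$. With $\varphi_2$ the standard planar Gaussian density, the $r_1$-derivative of its Gaussian volume is thus
$$\int_{\vartheta_0}^{\vartheta_1}h_1(h+h'')\,\varphi_2(w+h\nu+h'\nu')\,d\vartheta+\sum_{i=0}^1h_1\,\varphi(\langle w,\nu_i\rangle+h)\,\Psi\big(\langle w,e_i\rangle-(-1)^ih'\big)\Big|_{\vartheta_i}.$$
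Differentiate in $r_2$ at zero and integrate by parts. The Euler characteristic density, which is the coefficient of $T_1T_2$, equals
$$\frac{\varphi_2(w)}{2\pi}\int_{\vartheta_0}^{\vartheta_1}(h_1h_2-h_1'h_2')\,d\vartheta-\frac1{2\pi}\sum_{i=0}^1(h_1h_2)(\vartheta_i)\,\langle w,\nu_i\rangle\,\varphi(\langle w,\nu_i\rangle)\,\Psi(\langle w,e_i\rangle).$$
For $h_1=h_2=1$, this is the density obtained from [18, Lemma 5.4] with $j=2$.
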